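# Sharp decay of eigenfunctions of localization operators on locally compact abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bastianoni and Cordero proved that a localization operator with symbol in $M^{p,\infty}$ and Gaussian-type windows has its eigenfunctions, for nonzero eigenvalues, in $\bigcap_{\gamma>0}M^\gamma$. This gives no pointwise rate of decay. Under the same hypotheses we find the optimal rate on every second countable locally compact abelian group. On $\mathbb R^d$ it is $\exp(-\sqrt{2\pi/p}\,|z|\sqrt{\log|z|}+O(|z|))$, and the constant is attained. We also extend the qualitative theorem to arbitrary symbols in $M^\infty$, general windows, weights, and eigenvalues outside the essential spectrum. Finally, we answer their question on the definition of quasi-Banach modulation spaces.

## 1. Introduction

### 1.1 Setting

Let $G$ be a second countable locally compact abelian group. Write $G=\mathbb R^d\times G_0$, where $G_0$ has a compact open subgroup $K$ of measure 1. Put
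$$\Xi=G\times\widehat G=\mathbb R^{2d}\times(G_0\times\widehat G_0),\qquad U=K\times K^\perp,\qquad D=(G_0\times\widehat G_0)/U .$$
The group $D$ is countable and discrete. For $z\in\Xi$, let $z'\in\mathbb R^{2d}$ and $\dot z\in D$ be its projections.

Let $\pi(x,\xi)f(t)=\xi(t)f(t-x)$ and $V_gf(z)=\langle f,\pi(z)g\rangle$. Set
$$\varphi(t_1,t_2)=2^{d/4}e^{-\pi|t_1|^2}1_K(t_2),\quad \varphi_z=\pi(z)\varphi,\quad V=V_\varphi,\quad \mathcal S_C=\operatorname{span}\{\varphi_z:z\in\Xi\}.$$
Let $S_0=M^1$ be Feichtinger's algebra. For $a\in S_0'(\Xi)=M^\infty(\Xi)$ and $\psi_1,\psi_2\in S_0(G)$, the localization operator $A=A_a^{\psi_1,\psi_2}$ is defined by
$$\langle Af,g\rangle=a\big(V_{\psi_1}f\,\overline{V_{\psi_2}g}\big).$$
It is bounded on $L^2(G)$ (Lemma 1). A *generalized eigenfunction* is an $f\in L^2(G)$ with $(A-\lambda)^Nf=0$ for some $N$.

A *weight* is a measurable, locally bounded, even, submultiplicative function $v:\Xi\to[1,\infty)$. It is *GRS* if $v(nz)^{1/n}\to1$ for every $z$. The modulation spaces $M^{p,q}_m$ are recalled in Section 2.

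### 1.2 Previous results

The main theorem of Bastianoni and Cordero [1] is the following.

> If $0<p<\infty$, $a\in M^{p,\infty}(\Xi)$ and $\psi_1,\psi_2\in\mathcal S_C$, then every eigenfunction of $A$ with nonzero eigenvalue lies in $\bigcap_{\gamma>0}M^\gamma(G)$.

This is a sparsity statement. On $G=\mathbb Z$, for example, the space is $\bigcap_\gamma\ell^\gamma$, which is invariant under permutations.

On $\mathbb R^d$, the best results I know are these.

- Bastianoni, Cordero and Nicola [2] proved the same conclusion for Schwartz windows. They obtained Schwartz eigenfunctions when the symbol decays polynomially in the $M^\infty$ sense.
- Bastianoni and Teofanov [3] treated windows in the Gelfand–Shilov space $\Sigma_1$ and symbols with (sub)exponential decay. They obtained eigenfunctions in $\Sigma_\gamma$, where $\gamma\ge1$ depends on the decay of the symbol.
- Gaussian decay is known for Gaussian windows and special symbols: radial symbols [5] and indicators of bounded sets [14].

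Spectral invariance for related operator algebras is proved in [4, 9, 10]. For recent compactness and Fredholm criteria, see [7, 13].

### 1.3 New results

For $R\ge0$ and integers $n,L\ge1$, define
$$J_R(n)=\frac{n\log n}{p}+\frac{\pi R^2}{2n},\qquad I_p(R,L)=\min_{n\ge L}J_R(n),\qquad \kappa_p=\sqrt{2\pi/p}.$$
Lemma 4 shows that
$$I_p(R,1)=\kappa_pR\sqrt{\log R}+o(R),\qquad I_p(0,L)=\frac{L\log L}{p},\tag{1}$$
and that $I_p(R,L)/(R+L)\to\infty$ as $R+L\to\infty$. We write $S^{[n]}$ for the $n$-fold sumset of a set $S$.

The first theorem has exactly the hypotheses of [1].

**Theorem A (decay).** Let $0<p<\infty$ and $a\in M^{p,\infty}(\Xi)$. Let $\psi_1$ and $\psi_2$ be finite linear combinations of vectors $\varphi_{s_i}$ and $\varphi_{t_j}$ respectively, and put $S=\{0\}\cup\{\dot t_j-\dot s_i\}_{i,j}\subset D$. Let $f$ be a generalized eigenfunction of $A$ for $\lambda\neq0$.

There are a constant $C$ and a finite set $\Omega_0\subset D$ containing 0 with the following property. Put
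$$L(z)=\inf\{n\ge1:\dot z\in\Omega_0+S^{[n]}\}.$$
If $L(z)=\infty$, then $Vf(z)=0$. Otherwise
$$|Vf(z)|\le\exp\Big(-I_p\big(|z'|,L(z)\big)+C\big(|z'|+L(z)\big)\Big).\tag{2}$$
In particular:

1. If $G=\mathbb R^d$, then $|Vf(z)|\le\exp(-\kappa_p|z|\sqrt{\log|z|}+C|z|)$ for $|z|\ge2$. The functions $f$ and $\widehat f$ satisfy the same bound.
2. If $G=\mathbb Z^N$, then $|f(k)|\le C^{L(k)}(L(k)!)^{-1/p}$ on the support of $f$.
3. If $d=0$ and $D$ is a torsion group, then $f\in\mathcal S_C$. For $G=\mathbb Q_q^N$ with $q$ prime, $f$ is therefore locally constant and compactly supported.

The rate is optimal on every group not covered by item 3. To state this, let $\mathbf e$ be a unit vector in $\mathbb R^d\subset G\subset\Xi$, with $\mathbf e=0$ if $d=0$. If $D$ is not torsion, choose $s$ in $G_0\times\{0\}$ or $\{0\}\times\widehat G_0$ such that $\dot s$ has infinite order. Otherwise put $s=0$.

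**Theorem B (sharpness).** Let $0<p<\infty$ and $\psi=\varphi+\varphi_s$. Let $R_j\ge0$ and integers $L_j\ge1$ satisfy $R_j+L_j\to\infty$, with $R_j=0$ if $d=0$ and $L_j=1$ if $s=0$. Put $z_j=R_j\mathbf e+L_js$.

There are a positive measure $a\in M^{p,\infty}(\Xi)$ and an eigenfunction $f$ of $A_a^{\psi,\psi}$, with positive eigenvalue, such that along a subsequence
$$\log|Vf(z_j)|=-(1+o(1))\,I_p(R_j,L_j).$$
If $G=\mathbb R^d$, both $\log|Vf(z_j)|$ and $\log|f(R_j\mathbf e)|$ are at least $-\kappa_pR_j\sqrt{\log R_j}-o(R_j)$ along this subsequence.

The next theorem removes the decay hypothesis on the symbol and allows general windows.

**Theorem C (general symbols and windows).** Let $0<r\le1$, let $v$ be a weight, let $a\in M^\infty(\Xi)$, and let $\psi_1,\psi_2\in M^r_v(G)$. Assume one of the following:

- (i) $A$ is compact on $L^2(G)$ and $\lambda\ne0$;
- (ii) $A-\lambda$ has closed range and finite-dimensional kernel on $L^2(G)$, and $v$ is GRS.

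If $f\in L^2$ and $(A-\lambda)f\in M^r_v$, then $f\in M^r_v$. In particular, all generalized eigenfunctions for $\lambda$ lie in $M^r_v$.

The GRS condition in (ii) is necessary. For every non-GRS weight there are $a\in M^\infty$, $\psi\in\mathcal S_C$ and $\lambda$ such that $A_a^{\psi,\psi}-\lambda$ is Fredholm and its kernel is not contained in $M^1_v$.

Symbols in $M^{p,\infty}$ give compact operators (Lemma 2), so case (i) contains the eigenfunction theorems of [1, 2, 3] quoted above. On $\mathbb R^d$, for example, compactness alone implies that Schwartz windows give Schwartz eigenfunctions, and that $\Sigma_1$ windows give $\Sigma_1$ eigenfunctions. The space in the conclusion cannot be made smaller, because $\psi$ is an eigenfunction of $A_{\delta_0}^{\psi,\psi}$.

Finally, [1] asks whether its Wiener amalgam quasi-norm can be replaced by the plain mixed quasi-norm. This is proved for $\mathbb R^d$ in [8] (see also [15]), and for discrete or compact groups in [1].

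**Theorem D.** Let $0<p,q\le\infty$ and $r=\min(1,p,q)$. Let $m$ be $v$-moderate and $0\ne g\in M^r_v(G)$. Then
$$\|f\|_{M^{p,q}_m}\asymp\|V_gf\|_{L^{p,q}_m}\qquad\text{for all }f\in(M^1_v)'.$$

## 2. Preliminaries

The letter $C$ denotes constants that may change from line to line.

We have $\pi(z)\pi(w)=c(z,w)\pi(z+w)$, where $c((x,\xi),(y,\eta))=\overline{\eta(x)}$ is a bicharacter. For $z'=(x',\xi')$,
$$V\varphi(z)=e^{-\pi ix'\cdot\xi'}e^{-\pi|z'|^2/2}\,1_{\{\dot z=0\}}.\tag{3}$$

We use the following standard facts [1, 6, 11].

- The orthogonality relation $\langle V_gf,V_{g_1}f_1\rangle=\langle f,f_1\rangle\langle g_1,g\rangle$ holds. In particular, $V$ is an isometry.
- For $f\in S_0$, the integral $f=\int Vf(w)\varphi_w\,dw$ converges in $S_0$. The space $\mathcal S_C$ is dense in $S_0$.
- Pointwise multiplication and conjugation are bounded on $S_0(\Xi)$. Translations and multiplications by characters are isometries. The map $(f,g)\mapsto V_gf$ is bounded from $S_0(G)\times S_0(G)$ to $S_0(\Xi)$.
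- $S_0(\Xi)=W(\mathcal FL^1,\ell^1)$. In particular, decompositions by the partition of unity in Lemma 2 converge in $S_0(\Xi)$.
- For $g,h\in M^1_v$ with $g\ne0$, and $f$ in the antidual $(M^1_v)'$,
$$|V_gf|\le C_{f,g}\,v,\qquad |V_hf|\le\|g\|_2^{-2}\,|V_gf|*|V_hg|.\tag{4}$$

**Cells.** Let $\Gamma=\mathbb Z^{2d}\times D$, with elements $\gamma=(\gamma',\dot\gamma)$. The sets
$$Q_\gamma=\{z:z'\in\gamma'+[-\tfrac12,\tfrac12)^{2d},\ \dot z=\dot\gamma\}$$
have measure 1 and partition $\Xi$. Fix $z_\gamma\in Q_\gamma$ with $z_\gamma'=\gamma'$. Write
$$F^\#(\gamma)=\sup_{Q_\gamma}|F|,\qquad F^\flat(\gamma)=\int_{Q_\gamma}|F|,\qquad u_f=(Vf)^\#.$$
Let $E=\{-1,0,1\}^{2d}\subset\Gamma$. Since $Q_\mu-Q_\gamma\subset\bigcup_{i\in E}Q_{\mu-\gamma+i}$,
$$(|F|*|F_1|)^\#\le1_E*F_1^\#*F^\flat.\tag{5}$$

Transfer a weight to $\Gamma$ by $v(\gamma)=\sup_{z_\gamma+U}v$. This function is even and submultiplicative, is uniformly comparable to $v$ on $Q_\gamma$, and is GRS if $v$ is. It grows at most exponentially on $\mathbb Z^{2d}$. For $v$-moderate $m$, meaning $m(z+w)\le Cv(z)m(w)$, put $m(\gamma)=m(z_\gamma)$.

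**Modulation spaces.** The space $M^{p,q}_m(G)$ consists of the $f\in(M^1_v)'$ for which
$$\|f\|_{M^{p,q}_m}=\|u_f\|_{\ell^{p,q}_m(\Gamma)}<\infty .$$
The inner $\ell^p$ norm is over the time indices, and $M^r_v=M^{r,r}_v$. This is the discrete form of the amalgam definition in [1]. Symbol spaces are defined in the same way on the group $\Xi$.

If $r\le\min(1,p,q)$, the $r$-th power of the $\ell^{p,q}_m$ quasi-norm is subadditive. Hence
$$\|H*u\|_{\ell^{p,q}_m}\le C\|H\|_{\ell^r_v}\|u\|_{\ell^{p,q}_m},\tag{6}$$
with $C=1$ when the space is $\ell^r_v$. By (4)–(6), any nonzero window in $M^r_v$ may replace $\varphi$ in the definition.

Let $P_\gamma$ be multiplication by $1_{Q_\gamma}$ on $L^2(\Xi)$. By (4) and (5), the sequence $\tilde u_f(\gamma)=\|P_\gamma Vf\|_2$ satisfies
$$\tilde u_f\le u_f\le1_E*u_\varphi*\tilde u_f.\tag{7}$$
In particular, $\|u_f\|_{\ell^2}\asymp\|f\|_2$.

**Lemma 1.** Let $a\in M^\infty(\Xi)$ and $\psi_1,\psi_2\in M^r_v$, with $0<r\le1$. Then
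$$\|A\|_{L^2\to L^2}\le C\|a\|_{S_0'}\|\psi_1\|_{S_0}\|\psi_2\|_{S_0}.$$
Moreover, $VAV^*$ has an integral kernel bounded by $h(z-w)$, where $h^\#\in\ell^r_v$.

*Proof.* Put $g_0(z)=e^{-\pi|z'|^2/4}1_{\{\dot z=0\}}$. Up to a character and a unimodular constant, $V_{\varphi_s}\varphi_w\,\overline{V_{\varphi_t}\varphi_z}$ is the function
$$y\mapsto V\varphi(y+s-w)\overline{V\varphi(y+t-z)}.$$
By (3), the quadratic phases cancel. Up to another character and unimodular constant, the product is $g_0(z-w+s-t)$ times a translate of $e^{-\pi|y'|^2}1_{\{\dot y=0\}}$. Its $S_0$ norm is therefore $Cg_0(z-w+s-t)$.

Expanding both windows by the inversion formula gives
$$|\langle A\varphi_w,\varphi_z\rangle|\le h(z-w),\qquad h=C\|a\|_{S_0'}\;g_0*|V\psi_1(-\,\cdot)|*|V\psi_2|.$$
By (5) and (6), $h^\#\in\ell^r_v$. For $f,g\in S_0$,
$$\langle Af,g\rangle=\iint\langle A\varphi_w,\varphi_z\rangle Vf(w)\overline{Vg(z)}\,dw\,dz.$$
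Young's inequality gives $\|A\|\le\|h\|_1$. The kernel of $VAV^*$ is $\langle A\varphi_w,\varphi_z\rangle$. ∎

## 3. Proof of Theorem A

The Gaussian exponent $\pi/4$ in Lemma 1 is too weak to give the sharp constant. The next lemma uses the analyticity of $Vf$ to obtain $\pi/2$.

**Lemma 2.** Let $a,\psi_1,\psi_2,S$ be as in Theorem A. There are a nonnegative $b\in\ell^p(\Gamma)$ and $C_0\geq 0$ such that, for all $f\in L^2$,
$$u_{Af}\le H*(b\,u_f),\qquad H(\gamma)=e^{-\pi|\gamma'|^2/2+C_0|\gamma'|}\,1_S(\dot\gamma).\tag{8}$$
Moreover, a symbol in $M^{p,\infty}$ gives a compact operator for all windows in $S_0$.

*Proof.* By sesquilinearity in the windows, it suffices to prove (8) for $\psi_1=\varphi_s$ and $\psi_2=\varphi_t$. Since $|u_f-u_g|\le\|f-g\|_2$, we may also assume $f\in S_0$.

*Step 1: localizing the symbol.* Choose $\eta\in C_c^\infty((-1,1)^{2d})$ whose integer translates sum to 1. Put $\eta_\gamma(z)=\eta(z'-\gamma')1_{\{\dot z=\dot\gamma\}}$. The window $\eta_0=\eta\otimes1_U$ belongs to every $M^r(\Xi)$. Window independence and $a\in M^{p,\infty}$ give
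$$\sup_{\chi\in\widehat\Xi}\ \sum_\gamma|a(\chi\eta_\gamma)|^p<\infty.\tag{9}$$

*Step 2: expanding the test function.* Let $g\in S_0$ and $\Psi=V_{\psi_1}f\,\overline{V_{\psi_2}g}$. Put $f_\gamma=\pi(z_\gamma+s)^*f$ and $g_\gamma=\pi(z_\gamma+t)^*g$. The commutation relations give
$$\Psi(z_\gamma+w)=c(z_\gamma,t-s)\,\chi(w)\,Vf_\gamma(w)\overline{Vg_\gamma(w)},\qquad \chi(w)=c(w,t-s)c(s-t,w).$$
The character $\chi$ does not depend on $\gamma$, $f$ or $g$.

For $\dot w=0$, the function $Vf_\gamma(w)$ depends only on $w'=(x,\xi)$. It equals $e^{-\pi|x|^2}$ times an entire function of $x-i\xi$. Cauchy's estimates give
$$\|Vf_\gamma\|_{C^N([-2,2]^{2d})}\le C_N\sup_{[-3,3]^{2d}}|Vf_\gamma|\le C_N\sum_{i\in E_1}u_f(\gamma+\dot s+i),$$
where $E_1\subset\mathbb Z^{2d}$ is a finite set depending only on $s,t$. The same holds for $g_\gamma$, with $u_g$ and $\dot t$.

Multiply $Vf_\gamma\overline{Vg_\gamma}$ by a fixed cutoff in $C_c^\infty((-2,2)^{2d})$ equal to 1 on $[-1,1]^{2d}$, and expand in a Fourier series. With $e_k(z)=e^{\pi ik\cdot z'/2}$, we obtain
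$$\eta_\gamma\Psi=\sum_{k\in\mathbb Z^{2d}}\theta_{\gamma,k}\,\chi e_k\eta_\gamma,$$
where
$$|\theta_{\gamma,k}|\le C_N(1+|k|)^{-N}\sum_{i,j\in E_1}u_f(\gamma+\dot s+i)\,u_g(\gamma+\dot t+j).$$
Fix $N>2d/\min(1,p)$. The series then converges absolutely in $S_0(\Xi)$.

*Step 3: summing.* By (9), the sequence
$$b_0(\gamma)=\sum_k(1+|k|)^{-N}|a(\chi e_k\eta_\gamma)|$$
belongs to $\ell^p$. Since $\Psi=\sum_\gamma\eta_\gamma\Psi$ in $S_0$,
$$|\langle Af,g\rangle|\le C\sum_\gamma\sum_{i,j\in E_1}b_0(\gamma)\,u_f(\gamma+\dot s+i)\,u_g(\gamma+\dot t+j).$$
Take $g=\varphi_z$ with $z\in Q_\mu$, and substitute $\nu=\gamma+\dot s+i$. By (3), for $C_0$ large enough,
$$u_g(\nu+\dot t-\dot s+j-i)\le CH(\mu-\nu).$$
This proves (8) with $b(\nu)=C\sum_{i\in E_1}b_0(\nu-\dot s-i)$.

*Compactness.* Suppose $f_n\to0$ weakly. Then $u_{f_n}$ is bounded in $\ell^2$. It tends to 0 pointwise, because $\{\varphi_z:z\in Q_\gamma\}$ is relatively compact in $L^2$. Since $b$ vanishes at infinity,
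$$\|Af_n\|_2\le\|H\|_1\|bu_{f_n}\|_2\to0.$$
For windows in $S_0$, use density and Lemma 1. ∎

The next lemma turns the summability of $b$ into decay in space. It uses loop erasure [12], as in the self-avoiding path expansions of resolvents familiar from Anderson localization.

**Lemma 3.** Let $H\in\ell^1(\Gamma)$, $b\in c_0(\Gamma)$ and $u\in\ell^\infty(\Gamma)$ be nonnegative, with $u\le H*(bu)$. Let $\beta_1\ge\beta_2\ge\cdots$ be the decreasing rearrangement of $b$. Let $\Omega$ be a finite set outside which $\|H\|_1b\le\frac12$. Then
$$u\le\sum_{n\ge1}2^n\beta_1\cdots\beta_{n-1}\;H^{*n}*(bu1_\Omega).$$

*Proof.* Put $\sigma=H*(bu1_\Omega)$ and $B(\mu,\nu)=H(\mu-\nu)b(\nu)1_{\Omega^c}(\nu)$. Then $u\le\sigma+Bu$, and the row sums of $B$ are at most $\frac12$. Iterating, and using that $u$ is bounded, gives
$$u(\gamma_0)\le\sum_{k\ge0}\ \sum_{\gamma_1,\dots,\gamma_k}B(\gamma_0,\gamma_1)\cdots B(\gamma_{k-1},\gamma_k)\,\sigma(\gamma_k).$$

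Decompose each walk as follows. Put $\mu_0=\gamma_0$, and let $\mu_{i+1}$ be the vertex following the last visit to $\mu_i$. This produces a path of distinct vertices $\mu_0,\dots,\mu_l=\gamma_k$, together with a closed walk at each $\mu_i$. These data determine the original walk, and its weight is the product of their weights.

The total weight of the closed walks at a vertex $\mu$, including the trivial walk, is $\sum_{k\ge0}B^k(\mu,\mu)\le2$. Since the $\mu_i$ are distinct, $b(\mu_1)\cdots b(\mu_l)\le\beta_1\cdots\beta_l$. Dropping the distinctness condition in the remaining sum gives
$$u\le\sum_{l\ge0}2^{l+1}\beta_1\cdots\beta_l\,H^{*l}*\sigma.\qquad∎$$

**Lemma 4.** Put $n_0=\lceil R\rceil+L$.

- (a) $I_p(R,L)\le p^{-1}n_0\log n_0+\pi R/2$, and every minimizing $n$ is at most $C(R+L)$.
- (b) The formulas (1) hold, and $I_p(R,L)/(R+L)\to\infty$ as $R+L\to\infty$.
- (c) The minimizers tend to infinity with $R+L$. For $L=1$ and large $R$, they exceed $R/\log R$.

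*Proof.* (a) Test with $n=n_0$. A minimizer then satisfies $n\log n\le n_0\log(e^{\pi p/2}n_0)$, so $n\le e^{\pi p/2}n_0$.

(b) For large $R$, the choice $n=\lceil R\sqrt{\pi p/(2\log R)}\rceil\le R$ gives
$$I_p(R,1)\le\kappa_pR\sqrt{\log R}+p^{-1}\log R.$$
If $n\le R/\log R$, then $J_R(n)\ge\frac\pi2R\log R$, so $n$ is not a minimizer. For larger $n$, the arithmetic–geometric mean inequality gives
$$J_R(n)\ge\kappa_pR\sqrt{\log n}\ge\kappa_pR\sqrt{\log R-\log\log R}=\kappa_pR\sqrt{\log R}-o(R).$$
The formula for $I_p(0,L)$ is immediate. The last claim follows from $I_p(R,L)\ge\max\{I_p(R,1),I_p(0,L)\}$.

(c) If the minimizers stayed bounded along a sequence, then $L$ would be bounded and $I_p(R,L)\ge R^2/C$. This contradicts (a). The second claim was proved in (b). ∎

**Proof of Theorem A.** Put $f_j=(A-\lambda)^jf$, so that $f_N=0$, and let $u=\sum_{j<N}u_{f_j}$. Since $\lambda f_j=Af_j-f_{j+1}$, Lemma 2 gives
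$$|\lambda|u_{f_j}\le H*(bu)+u_{f_{j+1}}.$$
Downward induction yields $u\le CH*(bu)$. Absorb $C$ into $b$ and apply Lemma 3 with a set $\Omega$ containing 0. Let $\Omega_0$ be the projection of $\Omega$ to $D$. From $\beta_j\le\|b\|_pj^{-1/p}$ we get
$$2^n\beta_1\cdots\beta_{n-1}\le C^nn^{-n/p}.$$

We estimate $H^{*n}$ by Chernoff's method. For $\tau\in\mathbb R^{2d}$, completing the square gives
$$\sum_\gamma H(\gamma)e^{\tau\cdot\gamma'}\le C\exp\Big(\frac{|\tau|^2}{2\pi}+\frac{C_0|\tau|}{\pi}\Big).$$
The $n$-th power of the right side bounds $H^{*n}(\gamma)e^{\tau\cdot\gamma'}$. Choosing $\tau=\pi\gamma'/n$ gives
$$H^{*n}(\gamma)\le C^n\exp\Big(-\frac{\pi|\gamma'|^2}{2n}+C_0|\gamma'|\Big)1_{S^{[n]}}(\dot\gamma).$$

Write $R=|z'|$ and $L=L(z)$. If $z\in Q_\mu$ and $\nu\in\Omega$, then $\big||\mu'-\nu'|-R\big|\le C$, and so $|\mu'-\nu'|^2\ge R^2-2CR$. Hence, for some $C_1\ge1$,
$$|Vf(z)|\le e^{CR}\sum_{n\ge L}C_1^n\,e^{-J_R(n)}.$$
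The sum is empty if $L=\infty$. Otherwise put $\Lambda=(2C_1)^p$.

The terms with $n\le\Lambda n_0$ contribute at most $e^{-I_p(R,L)+C(R+L)}$. For $n>\Lambda n_0$, Lemma 4(a) gives
$$C_1^ne^{-J_R(n)}\le C_1^nn^{-n/p}\le2^{-n}n_0^{-n_0/p}\le2^{-n}e^{-I_p(R,L)+\pi R/2}.$$
This proves (2).

*Item 1.* The bound for $Vf$ follows from (1). Put $\Theta(R)=\kappa_pR\sqrt{\log(2+R)}$ and $T=|t|$. The inversion formula gives
$$|f(t)|+|\widehat f(t)|\le C\int e^{-\Theta(|z|)+C|z|-\pi(T-|z|)_+^2}\,dz.$$
For large $T$ and all $R\ge0$,
$$\Theta(R)-(C+1)R+\pi(T-R)_+^2\ge\Theta(T)-C'T.$$
For $R\ge T$ this holds by monotonicity. For $R\le T$ it follows from
$$\Theta(T)-\Theta(R)\le C(T-R)\sqrt{\log T}\le\pi(T-R)^2+C'\log T.$$
Integrating the remaining factor $e^{-|z|}$ proves the bound for $f$ and $\widehat f$.

*Item 2.* Here $|Vf(k,\xi)|=|f(k)|$, and $L!\le L^L$.

*Item 3.* The set $S$ generates a finite group, so $Vf$ is supported on finitely many cosets of $U$. On each coset, $\varphi_z$ is constant up to a scalar. The inversion formula gives $f\in\mathcal S_C$. ∎

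## 4. Proof of Theorem B

**The symbol.** Let $n_j\ge L_j$ attain the minimum in $I_p(R_j,L_j)$. By Lemma 4, $n_j\to\infty$ and $n_j\le C(R_j+L_j)$. Pass to a subsequence and relabel so that $\log n_j\ge j$. With $\rho=\min(1,p)$, define
$$w_{j,i}=\frac{iR_j}{n_j}\mathbf e+\Big\lfloor\frac{iL_j}{n_j}\Big\rfloor s,\qquad \alpha_j=j^{-2/\rho}n_j^{-1/p},\qquad a=\sum_{j\ge1}\alpha_j\sum_{i=0}^{n_j}\delta_{w_{j,i}}.$$
The $j$-th chain runs from 0 to $z_j$. Each step is either $(R_j/n_j)\mathbf e$ or $(R_j/n_j)\mathbf e+s$.

Since $n_j\le C(R_j+L_j)$, the number of indices $i$ with $w_{j,i}$ in a given cell is bounded uniformly in $j$ and in the cell. Thus the masses $\mathfrak m(\gamma)=a(Q_\gamma)$ satisfy
$$\|\mathfrak m\|_p^\rho\le C\sum_j(\alpha_jn_j^{1/p})^\rho=C\sum_jj^{-2}<\infty.$$
Let $\Phi$ be the Gaussian of the group $\Xi$. For $z\in Q_\gamma$ and all $\zeta\in\widehat\Xi$,
$$|V_\Phi a(z,\zeta)|\le\int\Phi(z-w)\,da(w)\le(1_E*\Phi^\#*\mathfrak m)(\gamma).$$
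Hence $a\in M^{p,\infty}$, and $A=A_a^{\psi,\psi}$ is compact.

**The eigenfunction.** On the subgroup $\Sigma=\mathbb R\mathbf e+\mathbb Zs$, the bicharacter $c$ is trivial. So for $w,z\in\Sigma$,
$$\psi_w:=\pi(w)\psi=\varphi_w+\varphi_{w+s},\qquad \langle\varphi_w,\varphi_z\rangle=e^{-\pi|w'-z'|^2/2}1_{\{\dot w=\dot z\}}\ge0.$$
Let $a_w=a(\{w\})$ and $Tx=\sum_w\sqrt{a_w}\,x_w\psi_w$, where $w$ runs over the atoms of $a$. The operator $T$ is bounded on $\ell^2$ by (7), and $A=TT^*$.

The compact positive operator $T^*T$ has nonnegative entries. If $x$ maximizes its Rayleigh quotient, so does $|x|$. It therefore has an eigenvector $x\ge0$ for $\lambda=\|A\|>0$. Then $f=Tx$ is nonzero, $Af=\lambda f$, and $Vf\ge0$ on $\Sigma$.

For $w\in\Sigma$, put $y(w)=\langle f,\psi_w\rangle$. Then $y(w)\ge Vf(w)\ge0$, and
$$\lambda f=\sum_wa_w\,y(w)\,\psi_w.\tag{10}$$
Some $y(w_{j,i})$ is positive. The vectors $\psi_w$ at consecutive points of a chain have positive inner product. Pairing (10) with them and moving back along the chain gives $y(0)>0$.

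**The lower bound.** Pair (10) with $\varphi_{w_{j,i+1}}$ and keep one term:
$$y(w_{j,i+1})\ge Vf(w_{j,i+1})\ge\lambda^{-1}\alpha_j\,e^{-\pi R_j^2/(2n_j^2)}\,y(w_{j,i}).$$
After $n_j$ steps,
$$Vf(z_j)\ge y(0)\,(\alpha_j/\lambda)^{n_j}e^{-\pi R_j^2/(2n_j)}.\tag{11}$$
Since $j\le\log n_j$, this gives
$$\log Vf(z_j)\ge-I_p(R_j,L_j)-O(n_j\log\log n_j).$$
The error is $o(I_p(R_j,L_j))$, because $n_j\log n_j\le pI_p(R_j,L_j)$.

**The upper bound.** Here $S=\{0,\pm\dot s\}$, so $L_j-k\le L(z_j)\le L_j$ for a fixed integer $k$. Since $J_R(n+k)\le J_R(n)+Cn$, Lemma 4(a) gives
$$I_p(R_j,L_j)\le I_p(R_j,L(z_j))+C(R_j+L_j).$$
Theorem A and Lemma 4(b) now give the matching upper bound.

**The Euclidean case.** By Lemma 4, $n_j\ge R_j/\log R_j$ and $n_j\log n_j\le CR_j\sqrt{\log R_j}$. Hence $n_j\log\log n_j=o(R_j)$, and (1) gives the stated bound for $Vf(z_j)$. The terms of (10) are nonnegative functions, so $\lambda f(R_j\mathbf e)\ge\alpha_jy(z_j)\psi(0)$. Since $\log\alpha_j=o(R_j)$, the bound for $f$ follows. ∎

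**Remark.** On $\mathbb R^d$ with Gaussian windows, Theorem C(i) gives decay faster than every exponential from compactness alone. No uniform rate beyond this holds. Given $\omega$ with $\omega(R)/R\to\infty$, choose integers $R_j\to\infty$ with $\omega(R_j)\ge j^2R_j$. Repeat the construction with $n_j=R_j$ and $\alpha_j=2^{-j}$. By Lemma 1, $A$ is a norm limit of finite-rank operators. By (11), $Vf(R_j\mathbf e)\ge y(0)e^{-CjR_j}$, so $Vf$ is not $O(e^{-\omega(|z|)})$.

## 5. Proof of Theorem C

For a bounded operator $T$ on $L^2(\Xi)$, define its diagonals and their norms by
$$T_\gamma=\sum_\mu P_{\mu+\gamma}TP_\mu,\qquad \Delta_T(\gamma)=\|T_\gamma\|=\sup_\mu\|P_{\mu+\gamma}TP_\mu\|\le\|T\|.$$
Let $\mathcal C$ be the set of $T$ with $\|T\|_{\mathcal C}:=\|\Delta_T\|_{\ell^r_v}<\infty$. We have $\|T\|\le\|T\|_{\mathcal C}$ and $\Delta_{TT'}\le\Delta_T*\Delta_{T'}$. Thus $\mathcal C$ is a complete unital $*$-algebra, its quasi-norm is submultiplicative, and $\|\cdot\|_{\mathcal C}^r$ is subadditive. Its elements preserve the space
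$$X=\{F\in L^2(\Xi):(\|P_\gamma F\|_2)_\gamma\in\ell^r_v\}.$$

By (7), $f\in M^r_v$ if and only if $Vf\in X$. By Lemma 1 and (3), both $\widetilde A=VAV^*$ and $VV^*$ lie in $\mathcal C$. For finite $\Omega\subset\Gamma$, put $P_\Omega=\sum_{\gamma\in\Omega}P_\gamma$. This operator belongs to $\mathcal C$ and maps $L^2(\Xi)$ into $X$.

### Case (i)

Put $B_\Omega=\widetilde A(I-P_\Omega)$. By compactness, $\|B_\Omega\|\to0$ as $\Omega\uparrow\Gamma$. Since $\Delta_{B_\Omega}\le\min(\Delta_{\widetilde A},\|B_\Omega\|)$, dominated convergence gives $\|B_\Omega\|_{\mathcal C}\to0$.

For large $\Omega$, the Neumann series therefore inverts $\lambda-B_\Omega$ in $\mathcal C$. Finally,
$$(\lambda-B_\Omega)Vf=\widetilde AP_\Omega Vf-V(A-\lambda)f\in X,$$
so $Vf\in X$.

### Case (ii)

We need a Wiener lemma. Lemmas of this type are known [4, 9, 10]; here is a direct proof of the version we use.

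**Lemma 5.** If $v$ is GRS and $T\in\mathcal C$, then $\limsup_n\|T^n\|_{\mathcal C}^{1/n}\le\|T\|$. Consequently, if $T\in\mathcal C$ is positive and invertible on $L^2(\Xi)$, then $T^{-1}\in\mathcal C$.

*Proof.* Given $\varepsilon>0$, choose a finite set $Z\ni0$ with $\sum_{\gamma\notin Z}(\Delta_Tv)(\gamma)^r\le\varepsilon^r$. Put $B=\sum_{\gamma\in Z}T_\gamma$, so that $\|B\|\le\|T\|+\varepsilon$. Expand $T^n=(B+\sum_{\gamma\notin Z}T_\gamma)^n$.

Consider a word containing $T_{\gamma_1},\dots,T_{\gamma_k}$ and $n-k$ factors $B$. Its nonzero diagonals lie in $\gamma_1+\dots+\gamma_k+Z^{[n]}$. Each has norm at most $\|B\|^{n-k}\prod_i\Delta_T(\gamma_i)$. Summing $r$-th powers over all words gives
$$\|T^n\|_{\mathcal C}^r\le(\|B\|^r+\varepsilon^r)^n\sum_{\mu\in Z^{[n]}}v(\mu)^r.$$

The set $Z^{[n]}$ has at most $(n+1)^{\#Z}$ elements. On it,
$$v\le\prod_{\nu\in Z}\max_{0\le k\le n}v(k\nu)=e^{o(n)}$$
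by the GRS condition. Take $n$-th roots, let $n\to\infty$, and then let $\varepsilon\to0$.

For the last claim, take $t=1/\|T\|$. Then $\|I-tT\|<1$, so $T^{-1}=t\sum_n(I-tT)^n$ converges in $\mathcal C$. ∎

Now put $T=V(A-\lambda)V^*+I-VV^*\in\mathcal C$. It has closed range and finite-dimensional kernel. Choose a finite $\Omega$ such that $P_\Omega$ is injective on $\ker T$.

The positive operator $T^*T+P_\Omega$ is invertible. Otherwise there would be unit vectors $F_n$ with $TF_n\to0$ and $P_\Omega F_n\to0$. Closed range gives $\operatorname{dist}(F_n,\ker T)\to0$. A subsequence would then converge to a unit vector in $\ker T\cap\ker P_\Omega$, which is impossible.

By Lemma 5,
$$Vf=(T^*T+P_\Omega)^{-1}\big(T^*V(A-\lambda)f+P_\Omega Vf\big)\in X.$$
In both cases, the claim about generalized eigenfunctions follows by induction.

### Necessity of the GRS condition

Suppose $\tau=\lim_nv(nw)^{1/n}>1$ for some $w$. By Fekete's lemma, $v(nw)\ge\tau^{|n|}$ for all $n\in\mathbb Z$. Put $W=\pi(w)$ and $\psi=\varphi+tW\varphi$. Choose $t\in\mathbb C$ so that
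$$\langle\psi,W\psi\rangle=(1+|t|^2)\langle\varphi,W\varphi\rangle+t+\bar t\langle\varphi,W^2\varphi\rangle\ne0.$$
Let $\chi$ be the character with $W\pi(z)=\chi(z)\pi(z)W$. Then $\chi V_\psi g=V_{W\psi}(Wg)$ for all $g$. The orthogonality relation gives $A_\chi^{\psi,\psi}=\langle\psi,W\psi\rangle W$.

Since $\psi\in M^1_v$, the Laurent series $\sum_{n\in\mathbb Z}\lambda^n\langle\psi,W^n\psi\rangle$ converges for $\tau^{-1}<|\lambda|<\tau$. Its constant term is nonzero, so we can choose $\lambda\in(1,\tau)$ at which it does not vanish.

Let $f=(\lambda-W)^{-1}\psi$. Then $\operatorname{Re}\langle f,\psi\rangle\ge(\lambda-1)\|f\|_2^2>0$. Define
$$a=\frac{\chi}{\langle\psi,W\psi\rangle}+\frac{\delta_0}{\langle f,\psi\rangle}\in M^\infty(\Xi).$$
The operator $A=A_a^{\psi,\psi}$ is a rank-one perturbation of the unitary $W$, so $A-\lambda$ is Fredholm. Also $Af=Wf+\psi=\lambda f$.

Suppose $f\in M^1_v$. Then $x_n=\langle f,W^n\psi\rangle=O(\tau^{-|n|})$. Since $\langle\psi,W^n\psi\rangle=\lambda x_n-x_{n-1}$, the Laurent series telescopes to 0 at $\lambda$. This contradicts the choice of $\lambda$. ∎

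## 6. Proof of Theorem D

Put $u=(V_gf)^\#$. By window independence, $\|u\|_{\ell^{p,q}_m}\asymp\|f\|_{M^{p,q}_m}$. Clearly $\|V_gf\|_{L^{p,q}_m}\le C\|u\|_{\ell^{p,q}_m}$. For the converse we use an absorption argument, of the kind used for Peetre's maximal function.

Let $t(\gamma)=\|V_gf\|_{L^r(Q_\gamma)}$. For every $\varepsilon>0$,
$$(V_gf)^\flat\le u^{1-r}t^r\le\varepsilon u+C_\varepsilon t.$$
By (4) and (5),
$$u\le H*(\varepsilon u+C_\varepsilon t),\qquad H=\|g\|_2^{-2}\,1_E*(V_gg)^\#\in\ell^r_v.$$
Fix $\varepsilon$ with $\varepsilon\|H\|_{\ell^r_v}\le\frac12$ and iterate. Since $u\le C_{f,g}v$, the remainder $\varepsilon^nH^{*n}*u$ is at most $C_{f,g}2^{-n}v$, which tends to 0 pointwise. Therefore
$$u\le H_1*t,\qquad H_1=C_\varepsilon\sum_{n\ge0}\varepsilon^nH^{*(n+1)}\in\ell^r_v.$$
By (6), $\|u\|_{\ell^{p,q}_m}\le C\|t\|_{\ell^{p,q}_m}$, with $C$ independent of $f$.

Each cell is a product $Q^1_{\gamma_1}\times Q^2_{\gamma_2}\subset G\times\widehat G$ of sets of measure 1. Put $F=m|V_gf|$. Hölder's inequality in the time variable gives
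$$(mt)(\gamma_1,\gamma_2)^r\le C\int_{Q^2_{\gamma_2}}\|F(\cdot,\xi)\|^r_{L^p(Q^1_{\gamma_1})}\,d\xi.$$
Apply Minkowski's inequality in $\ell^{p/r}$, and then Hölder's inequality in $\xi$:
$$\|(mt)(\cdot,\gamma_2)\|_{\ell^p}\le C\,\big\|\,\|F(\cdot,\xi)\|_{L^p(G)}\big\|_{L^q(Q^2_{\gamma_2})}.$$
Taking the $\ell^q$ quasi-norm in $\gamma_2$ gives $\|t\|_{\ell^{p,q}_m}\le C\|V_gf\|_{L^{p,q}_m}$. ∎
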